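# Exact Sampling of the Expected Posterior for Gaussian Process Surrogates

Claude

*Autonomous unpublished manuscript*

## Abstract

When an expensive simulator is replaced by a probabilistic surrogate, the *expected posterior (EP)* propagates the surrogate's uncertainty by averaging the posteriors of its trajectories. For a Gaussian process (GP), each of these posteriors is normalized by an integral over an infinite-dimensional trajectory, so practice has relied on approximations. We give an algorithm that returns exact, independent EP samples from finitely many surrogate values. It requires no bound on the trajectories, no continuity, no series expansion and no normalizing constant. It only samples from densities built from pointwise predictions, as the popular *expected unnormalized posterior (EUP)* does. For a GP log-likelihood, the expected number of values is at most $\Gamma+\sqrt\Gamma+Ce^{C\delta^2}$, where $\Gamma$ is the largest number of successive evaluations with predictive standard deviation above $\delta$. In the worst case the leading term is optimal, including its constant, and an exponential term is necessary. We also analyze the random kernel preconditioned Crank–Nicolson (RKpCN) sampler. Its function-space version is consistent for the EP, but its finite-dimensional implementation converges to the EUP.

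## 1 Introduction

Bayesian calibration of a computer model often requires far more simulator runs than can be afforded. The usual response is to fit a surrogate, most often a GP, to a small design and to use it in place of the simulator. The resulting posterior is trustworthy only if it reflects the error of the surrogate.

Roberts, Dietze and Huggins (2026a) argue that the right way to account for this error is the EP, the mixture of the posteriors induced by the surrogate's trajectories. It minimizes the expected Kullback–Leibler loss, and it is a cut posterior in the sense of Plummer (2015). The obstacle is computational. A GP trajectory cannot be stored, and the EP depends on all of it through a normalizing constant. Much of the literature therefore uses the EUP, which needs only pointwise predictions but can be very far from the EP. Roberts et al. propose RKpCN as an approximate EP sampler and leave its analysis open.

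We show that no approximation of the surrogate is needed. Under a moment condition, the EP of any surrogate can be sampled exactly by finitely many operations of the kind used to sample the EUP (Theorem 4). The condition covers GP forward models with Gaussian noise, and all GP log-likelihoods with bounded variance and a proper plug-in posterior. The parameter space is arbitrary, and the trajectories may be discontinuous and unbounded. We bound the expected number of operations (Theorems 5 and 6) and prove a matching lower bound in the log-likelihood case (Theorem 8).

The two existing routes cannot achieve this. No algorithm that reads a Matérn trajectory at finitely many points can sample that trajectory's posterior exactly (Proposition 1). Our algorithm therefore has to sample the mixture without sampling any of its components. The implemented form of RKpCN, for its part, approaches the EUP in the limit where it is meant to approach the EP (Theorem 2).

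Section 2 fixes the setting, and Section 3 examines the existing samplers. Section 4 presents the exact algorithm, Section 5 studies its cost, and Section 6 concludes. All proofs are in the appendix.

## 2 Surrogates for Bayesian Inverse Problems

### 2.1 Setting

Let $\pi_0$ be a prior distribution on a standard Borel space $\mathbb U$, and write $\langle g\rangle=\int g\,d\pi_0$. A surrogate is a jointly measurable random function $f:\mathbb U\to\mathbb R^P$ with law $\nu$, defined on a standard Borel probability space. It induces a likelihood $w(u)=L(u,f(u))>0$, a normalizing constant $Z=\langle w\rangle$, and a posterior $\pi_f=w\pi_0/Z$. The two approximations of interest are
$$
\pi^{\rm ep}=\mathbb E[\pi_f],\qquad \pi^{\rm eup}=\frac{\mathbb E[w]\,\pi_0}{\mathbb E[Z]}.
$$

We fix an exponent $p\ge40$ and assume
$$
\big\langle(\mathbb E\,w^p)^{1/p}\big\rangle<\infty. \tag{1}
$$
For a GP, $\mu(u)$ denotes the mean of $f(u)$ and $s^2(u)$ the trace of its covariance.

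**Example 1 (Forward Model GP Surrogate).** Let $f$ be a GP emulator of the forward model, with data $y$ observed in Gaussian noise. After whitening the noise, $w(u)=\exp\{-|f(u)-y|^2/2\}$. Condition (1) holds because $w\le1$.

**Example 2 (Log-Density GP Surrogate).** Let $f$ be a scalar GP emulator of the log-likelihood, so that $w=e^f$. We assume that $s$ is bounded and that the plug-in posterior is proper, $\langle e^\mu\rangle<\infty$. Condition (1) holds because $(\mathbb E w^p)^{1/p}=e^{\mu+ps^2/2}$.

### 2.2 Pointwise Computation

For a finite list $H$ of pairs $(u_j,z_j)$, let $\nu_H$ be the law of $f$ given $f(u_j)=z_j$ for all $j$. We write $\mathbb E_H$, $\mu_H$ and $s_H$ accordingly, and $\nu_H(dz\mid u)$ for the predictive distribution at $u$. We take expectations under this one-point distribution to be available, and we count two operations.

- An **evaluation** at $u$ generates $z$ from $\nu_H(\cdot\mid u)$, or from a reweighting of it, and appends $(u,z)$ to $H$. No simulator run is involved.
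- A **draw** generates $u$ from $b\pi_0/\langle b\rangle$, where $b(u)$ is computed from predictive distributions at $u$ alone. The constant $\langle b\rangle$ is not revealed.

Sampling the EUP is a single draw. Section 5.3 discusses how draws are implemented.

## 3 Limits of Existing Samplers

### 3.1 Sampling One Trajectory at a Time

The direct approach is to generate $f$ lazily and run a sampler for $\pi_f$. No choice of inner sampler makes this exact for each trajectory.

**Proposition 1.** *In Example 2, let $\pi_0$ be uniform on $[0,1]^D$ and let $f$ be continuous. Suppose that its Cameron–Martin space contains all smooth functions compactly supported in some nonempty open set. Then no randomized algorithm that halts almost surely, and accesses $f$ only by reading its values at points, has output law $\pi_f$ for $\nu$-almost every $f$.*

The hypothesis holds for every Matérn process conditioned on a finite design.

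### 3.2 The Target of RKpCN

Function-space RKpCN (Roberts et al., 2026a, Algorithm 3) alternates the update
$$
f\leftarrow\mu+\rho(f-\mu)+\sqrt{1-\rho^2}\,\xi \tag{2}
$$
with a Metropolis–Hastings step for $\pi_f$. Here $\xi$ is an independent centered copy of the GP.

The implemented version (their Algorithm 4) stores only $(u,f(u))$. It proposes $u'$, samples $f(u')$ given $f(u)$, applies (2) to the two values, accepts or rejects, and discards the unused value. Roberts et al. present this as an exact implementation of the function-space chain. In fact, the two chains have different limits.

**Theorem 2.** *Consider Example 1 or 2 with $\mathbb U\subset\mathbb R^D$ compact, $\pi_0$ atomless and $f$ continuous. Suppose that $(f(u),f(u'))$ has nonsingular covariance for $u\ne u'$. Let the proposal have a positive continuous density $q(u,u')$ with respect to $\pi_0$, with any proposal outside $\mathbb U$ rejected. Start from independent $u_0\sim\pi_0$ and $f\sim\nu$.*

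*(a) For function-space RKpCN, $\limsup_{t\to\infty}\|\mathrm{law}(u_t)-\pi^{\rm ep}\|_{\rm TV}$ tends to zero as $\rho\uparrow1$. In Example 2 it is $O(1-\rho)$.*

*(b) For implemented RKpCN and every continuous $\varphi$,*
$$
\lim_{\rho\uparrow1}\ \limsup_{T\to\infty}\Big|\frac1T\sum_{t<T}\mathbb E\varphi(u_t)-\int\varphi\,d\pi^{\rm eup}\Big|=0.
$$

The two limits can be nearly singular. Take $\pi_0$ uniform on $[0,1]$ and the log-likelihood $f(u)=(\lambda\zeta-\lambda^{3/2})u+g(u)$. Here $\zeta$ is standard normal and $g$ is an independent stationary GP with squared exponential kernel. As $\lambda\to\infty$, the EP concentrates at $0$ and the EUP concentrates at $1$.

Theorem 2 is consistent with the experiments of Roberts et al. In their linear example one value determines the trajectory, so the two versions coincide and RKpCN recovers the EP. In their PDE example, RKpCN with $\rho=0.99$ and the EUP are about equally far from the EP baseline.

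**Remark 1.** At $\rho=1$, the EUP also remains stationary if the algorithm stores the last $n$ iterations, for any $n$. To see this, start from $(f,u_0)$ with law proportional to $w(u_0)\nu(df)\pi_0(du_0)$ and run Metropolis–Hastings for $\pi_f$. This process is stationary, with $u_t\sim\pi^{\rm eup}$. The likelihood of a window of $n$ iterations depends on $f$ only through the values $H$ stored in it. Given the window, $f$ therefore has law $\nu_H$, which is the law the windowed algorithm samples from.

**Related work.** Plummer (2015) shows that the naive cut algorithm is biased, and discusses slowing the first-stage chain. Part (a) quantifies that idea in function space. Adams, Murray and MacKay (2009) caution that lazily sampled GP values must not be forgotten, and part (b) identifies the effect of forgetting them. Other methods for cut posteriors (Jacob, O'Leary and Atchadé, 2020; Liu and Goudie, 2022) and for the EP (Reiser et al., 2025) work with complete first-stage draws. For GPs, such draws are usually replaced by finite-rank approximations (Wilson et al., 2021).

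## 4 Exact Computation for the Expected Posterior

We begin with rejection sampling from envelopes that are only likely to dominate $w$. This misses the mass of $w$ above the envelopes. Searching a trajectory for that mass is hopeless, by the argument behind Proposition 1. Instead, we *plant* a value above an envelope, with exactly the probability that the surrogate assigns to it.

### 4.1 Envelope Lists

The state of the algorithm consists of $H$, a list $\mathbf b=(b_1,\dots,b_m)$ of nonnegative integrable functions, and a fallback $v\in\mathbb U\cup\{\varnothing\}$. Throughout, $m$ denotes the current length of the list.

Given $f$, the state describes the following idealized experiment. For $i=1,\dots,m$, choose $(u,h)$ uniformly, with respect to $\pi_0\otimes{\rm Leb}$, under the graph of $b_i\vee w$. If $h>b_i(u)$, output $u$ and stop. If this never happens, output $v$. The output law is
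$$
K_f(\mathbf b,v)=T_{b_1}\cdots T_{b_m}\delta_v,\qquad
T_b\lambda=\frac{(w-b)_+\pi_0+\langle b\rangle\lambda}{\langle b\vee w\rangle}. \tag{3}
$$
In particular, $K_f((0),\varnothing)=\pi_f$. The following move raises one envelope and preserves this law on average.

> **Algorithm 1.** $\mathrm{Refine}(i,c)$
>
> 1. Set $b'=b_i\vee c$. Draw $u\sim b'\pi_0/\langle b'\rangle$ and $h\sim{\rm Unif}(0,b'(u))$.
> 2. If $h\le b_i(u)$, replace $b_i$ by $b'$ and stop (**pass**).
> 3. Evaluate $z\sim\nu_H(\cdot\mid u)$ and append $(u,z)$ to $H$.
> 4. If $h\le L(u,z)$, replace $(b_i,\dots,b_m)$ by the single entry $b'$ and set $v=u$ (**accept**).
> 5. Otherwise, insert $b'$ immediately before $b_i$ (**reject**).

**Lemma 3.** *Fix $f$ with $Z<\infty$, and suppose that step 3 returns $z=f(u)$. If $0<\langle b'\rangle<\infty$, the expectation of $K_f(\mathbf b,v)$ after the move equals its value before the move.*

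### 4.2 The Planted Correction

Suppose that every $b_i$ is positive, and put $\theta_i=\langle b_i\rangle/\langle b_i\vee w\rangle$. Expanding (3) gives
$$
K_f(\mathbf b,v)=\sum_{i=1}^m\theta_1\cdots\theta_i\,\frac{(w-b_i)_+\pi_0}{\langle b_i\rangle}+\theta_1\cdots\theta_m\,\delta_v. \tag{4}
$$

Each summand has two factors that involve $f$. The factor $(w(u)-b_i(u))_+$ involves one value, so it can be absorbed into a reweighted evaluation. The factor $\theta_1\cdots\theta_i$ involves the whole trajectory. However, it equals the probability that the experiment with list $(b_1,\dots,b_i)$ and fallback $\varnothing$ outputs $\varnothing$. A recursive call can therefore supply it.

This recursion is well defined, and continues with probability at most $1/2$, provided that
$$
\mathbb E_H(w(u)-b_i(u))_+\le\frac{b_i(u)}{2m}\qquad\text{for all }u\text{ and }i. \tag{5}
$$

### 4.3 The Algorithm

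Algorithm 2 refines the list until (5) holds, and then applies the correction. One execution of steps 2–4 is a *round*, and $M$ is its *budget*.

> **Algorithm 2.** $\mathrm{Sample}(\mathbf b,H,M)$
>
> 1. Set $v=\varnothing$.
> 2. **Sweep.** For $i=1,\dots,M$, stopping as soon as $i>m$, run $\mathrm{Refine}\big(i,\ M^{1/4}(\mathbb E_Hw^p)^{1/p}\big)$ with the current $H$.
> 3. **Check.** If $m\le M$, then for $i=1,\dots,m$ run $\mathrm{Refine}\big(i,\ 2M\,\mathbb E_H(w-b_i)_+\big)$, stopping at the first move that is not a pass.
> 4. Set $M\leftarrow M^2$. Return to step 2 unless the check was run and all its moves were passes.
> 5. **Correct.** Choose $i$ uniformly from $\{1,\dots,m\}$ and draw $u\sim b_i\pi_0/\langle b_i\rangle$. With probability $m\,\mathbb E_H(w(u)-b_i(u))_+/b_i(u)$, do the following.
>    - Plant a value $z$ with law proportional to $(L(u,z)-b_i(u))_+\,\nu_H(dz\mid u)$, and append $(u,z)$ to $H$.
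>    - If $\mathrm{Sample}((b_1,\dots,b_i),H,M)$ returns $\varnothing$, return $u$.
> 6. Return $v$.

A successful check leaves $H$ unchanged and enforces (5), without computing a supremum or an integral over $\mathbb U$.

For GPs the sweep envelopes are in closed form. In Example 2 they are proportional to $e^{\mu_H+ps_H^2/2}$, which is an EUP with inflated variance. In Example 1, with predictive covariance $S_H$, they are proportional to
$$
\det(I+pS_H)^{-1/(2p)}\exp\{-\tfrac12(y-\mu_H)^\top(I+pS_H)^{-1}(y-\mu_H)\}.
$$

**Theorem 4.** *For every surrogate satisfying (1), Gaussian or not, and every integer $M_0\ge4$, the call $\mathrm{Sample}((0),\emptyset,M_0)$ halts almost surely. Its output has law exactly $\pi^{\rm ep}$.*

**Remark 2.** In Example 2, apply the theorem on $\mathbb U^n$ to the GP $\sum_jf(u_j)$. The output has law $\mathbb E[\pi_f^{\otimes n}]$. This gives exact data sets from the logistic GP density prior (Lenk, 1988) for any bounded covariance function.

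**Related work.** The closest method is the GP density sampler of Adams et al. (2009). It is exact because a bounded link function replaces the exponential, so that plain rejection sampling applies. For particular processes one can simulate an almost sure bound on the trajectory, using Markov structure or a series expansion (Beskos, Papaspiliopoulos and Roberts, 2008; Liu et al., 2019; Chen, Dong and Ni, 2019). Theorem 4 needs neither, and applies when no such bound exists.

Planting an exceedance at a random location is the device of Karp, Luby and Madras (1989). Adler, Blanchet and Liu (2012) and Liu et al. (2019) use it for Gaussian fields, with a correction factor computed on a finite set of locations. Here that factor depends on the whole trajectory and is supplied by a recursion, which resembles the alternating scheme of von Neumann (1951). Envelopes that hold with high probability appear in Erraqabi et al. (2016), where exactness is conditional on their validity.

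## 5 The Cost of Exactness

### 5.1 Upper Bounds

For a GP, let $\Gamma(\delta)$ be the largest length of a sequence $u_1,u_2,\dots$ such that
$$
{\rm tr}\,{\rm Cov}\big(f(u_j)\mid f(u_1),\dots,f(u_{j-1})\big)>\delta^2\qquad\text{for every }j.
$$
This quantity depends only on the covariance, and conditioning on a design can only reduce it. In the next two theorems, $C$ denotes constants that depend only on $p$.

**Theorem 5.** *In Example 2, let $\delta>0$ and $\Gamma(\delta)\le\Gamma<\infty$. With $M_0=\lceil\max\{4\Gamma,Ce^{2p\delta^2}\}\rceil$, the expected number of evaluations is at most*
$$
\Gamma+\sqrt\Gamma+Ce^{p\delta^2},
$$
*and the expected number of draws is at most twice this. For every other $M_0\ge4$, both counts still have finite third moments.*

The bound does not involve the mean, so it is unaffected by how concentrated or multimodal the plug-in posterior is. Taking $\delta=\sup s$ gives $\Gamma=0$. The cost is then bounded by a function of the largest predictive variance alone, for every kernel and in every dimension.

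**Theorem 6.** *In Example 1, suppose that $R^2=1+\mathbb E\langle|f-y|^2\rangle$ is finite. Let $M_0\ge C$ satisfy*
$$
\Gamma\Big(\frac1{CR\sqrt{\log M}}\Big)\le\frac M4\qquad\text{for all }M\ge M_0.
$$
*Then the expected numbers of draws and evaluations are each at most $3M_0$.*

The next result relates $\Gamma$ to low-rank approximation. Together with Theorem 5, it shows that an exact sample costs little more than the rank of an approximation with error of order one.

**Proposition 7.** *Let $f$ be a scalar GP with $s\le S$. Suppose that conditioning on some $r\ge1$ variables, jointly Gaussian with $f$, leaves variance at most $\delta^2$ everywhere. Then $\Gamma(2\delta)=O(r\log(2+S/\delta))$, with an absolute constant.*

**Example 3 (Standard Kernels).** Fix $[0,1]^D$ and the lengthscale, and condition on a regular grid. The standard bounds on the predictive variance (Wendland, 2005, Chapter 11) allow $r=O((1+S/\delta)^{D/\alpha})$ for a Matérn kernel of smoothness $\alpha$. For a squared exponential kernel they allow $r=O(\log^D(2+S/\delta))$.

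Now consider a fixed forward model surrogate with independent squared exponential outputs, and let the noise level $\sigma$ tend to zero. We have $\Gamma(\delta)\le\sum_j\Gamma_j(\delta/\sqrt P)$, where $\Gamma_j$ refers to output $j$. After whitening, $S$ and $R$ are $O(1/\sigma)$. Theorem 6 then gives $O(\log^{D+1}(1/\sigma))$ draws. Plain rejection from the prior needs $\mathbb E[1/Z]$ draws. This grows like $e^{c/\sigma^2}$ or faster whenever, with positive probability, the trajectory nowhere equals $y$.

### 5.2 A Lower Bound

Consider any algorithm whose only information about $\nu$ is the map $u\mapsto\nu_H(\cdot\mid u)$, for lists $H$ of its choice. It may otherwise use unlimited computation, including exact integration over $\mathbb U$.

**Theorem 8.** *Fix $r\in\mathbb N$ and $\lambda>0$, and let $\pi_0$ be uniform on $[0,1)$. Suppose that such an algorithm is within total variation distance $\epsilon$ of the EP for every centered GP log-likelihood with constant variance $\lambda^2$. Then, on one such GP of rank $r$, the expected number of distinct points at which it conditions is at least*
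$$
r\big(1-\epsilon-re^{-\lambda^2/8}\big)-1.
$$

For this GP, $\Gamma(\delta)\le r$ for every $\delta$. With $\epsilon=0$ and $\lambda$ large, at least $r-2$ evaluations are necessary, while Algorithm 2 uses at most $r+\sqrt r+C$. Thus the leading term of Theorem 5 is sharp.

With $\epsilon=1/4$ and $r=\lfloor e^{\lambda^2/8}/4\rfloor$, the lower bound is of order $e^{\lambda^2/8}$, although $\Gamma(\lambda)=0$. Thus an exponential term is necessary even for approximate sampling.

### 5.3 Implementing the Draws

Some sampling primitive is unavoidable, since a surrogate with no uncertainty still leaves a posterior to be sampled. The next result covers draws made by MCMC and exact draws made by rejection. It also bounds the total running time in fixed dimension.

**Proposition 9.** *(a) If every draw has total variation error at most $\epsilon$, the output has error at most $\epsilon$ times the expected number of draws of the exact algorithm.*

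*(b) Every draw can be made exactly by rejection sampling, from the prior in Example 1 and from the plug-in posterior in Example 2.*

*(c) In Example 2, let $\pi_0$ be uniform on $[0,1]^D$. Suppose that for some $A\ge2$ and $\alpha\in(0,1]$ we have $s\le A$, and that both $|\mu(u)-\mu(u')|$ and the standard deviation of $f(u)-f(u')$ are at most $A|u-u'|^\alpha$. For suitable $p$ and $M_0$, an exact EP sample takes $A^{C(D,\alpha)}$ expected operations. An operation is a real arithmetic step, a uniform variate, or a value of $\mu$, the kernel, or a standard special function.*

**Related work.** The quantity $\Gamma$ is a Gaussian analogue of the eluder dimension (Russo and Van Roy, 2013). Proposition 7 uses the determinant argument familiar from GP bandits (Srinivas et al., 2010). Optimistic GP densities and the EP have both been used to choose simulator runs (Matsubara et al., 2025; Li, 2026); see Roberts et al. (2026b) for a review. That work aims to reduce the surrogate's uncertainty, whereas our aim is to propagate a given uncertainty exactly.

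## 6 Discussion and Conclusions

The infinite dimensionality of a GP surrogate does not prevent exact EP inference. One exact sample reduces to finitely many draws from pointwise densities. For log-density surrogates, we have determined the worst-case number of conditioning points to leading order in $\Gamma$. The analysis of RKpCN shows why those points must be kept: discarding them restores the feedback from the data that the EP is designed to cut.

The results have limits. The exponent $p$ and the schedule of budgets were chosen to keep the proofs short, and we have not tuned or tested the algorithm numerically. In high dimension, individual draws may be difficult, as they may be for the EUP. Theorem 8 concerns algorithms that access the surrogate through its predictions, and an algorithm tailored to one kernel may do better. The best constant in the exponent of Theorem 5 lies between $1/8$ and $40$ and remains to be determined.

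## Appendix A: Proofs

We fix jointly measurable versions of the conditional laws $\nu_H$, built one point at a time. Within one call of Algorithm 2, every evaluation before step 5 uses the unweighted predictive distribution. We may therefore generate a hidden $f\sim\nu_H$ at the start of the call and read these values from it. At each later stage before step 5, the conditional law of $f$ given the history is $\nu_H$ for the current $H$.

### A.1 Proof of Proposition 1

For each $J$, fix nonzero smooth functions $\phi_{J,1},\dots,\phi_{J,J}\ge0$ with disjoint supports in the open set. Suppose that an algorithm as described exists. By the Cameron–Martin theorem, there is an $f$ such that the algorithm is correct on $f$ and on all the countably many functions $f+t\phi_{J,j}$ with $t\in\mathbb N$.

Choose $n$ so that, on $f$, it halts within $n$ reads with probability at least $1/2$. Put $J=4(n+1)$. On this event, the reads and the output meet at most $n+1$ supports. Hence, for some $j$, with probability at least $1/4$ the algorithm halts without reading or returning a point of ${\rm supp}\,\phi_{J,j}$.

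The same runs occur on $f+t\phi_{J,j}$. But the posterior of this function gives the support a mass tending to one as $t\to\infty$, a contradiction. ∎

### A.2 Proof of Theorem 2

Constants in this proof may depend on the model, but not on $\rho$.

**Part (a).** Let $O$ be the kernel (2), let $Q$ be the Metropolis–Hastings update of $u$, and let $\eta=\nu(df)\pi_f(du)$. Then $\eta Q=\eta$. For fixed $f$, the kernel $Q$ dominates $\beta(f)\pi_0$, where
$$
\beta(f)=(\min q)\,e^{-{\rm osc}\log w}>0
$$
and osc denotes the maximum minus the minimum. It therefore contracts signed measures of mass zero by the factor $1-\beta(f)$.

By reversibility of $O$, we have $\eta O-\eta=\nu(df)\sigma_f(du)$. Here $\sigma_f=\mathbb E[\pi_{f'}\mid f]-\pi_f$ has mass zero, and $f'$ is the result of (2). The law $\eta_t$ of the chain satisfies
$$
\eta_{t+n}-\eta=(\eta_t-\eta)(OQ)^n+\sum_{j<n}(\eta O-\eta)Q(OQ)^j.
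$$

The trajectories form an autonomous stationary chain $(f_i)$. Conditioning on it, and using Hölder's inequality on the first term, gives
$$
\|\eta_{t+n}-\eta\|_1\le2\,\mathbb E(1-\beta)^n+\sum_{j<n}\mathbb E\Big[\|\sigma_{f_0}\|_1\prod_{i=0}^j(1-\beta(f_i))\Big]. \tag{6}
$$
The sum is at most $n\mathbb E\|\sigma_f\|_1$. This tends to zero as $\rho\uparrow1$, by dominated convergence. Letting $n\to\infty$ afterwards proves consistency.

In Example 2, the map $f\mapsto\pi_f$ has bounded first and second derivatives from the supremum norm to $L^1$. In its Taylor expansion the term linear in $\xi$ has mean zero, so
$$
\|\sigma_f\|_1\le C(1-\rho)\big(\|f-\mu\|_\infty+\mathbb E\|\xi\|_\infty^2\big).
$$
By Hölder's inequality, the sum in (6) is at most $C(1-\rho)\sum_{j\ge1}(\mathbb E(1-\beta)^{2j})^{1/2}$. This series converges, because $(1-\beta)^{2j}\le C(j\beta)^{-4}$ and $\mathbb E\beta^{-4}<\infty$ by Fernique's theorem. Letting $n\to\infty$ gives the rate.

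**Part (b).** Write the stored value as $z=\mu(u)+{\rm Cov}(f(u))^{1/2}x$, and let $\gamma=\mathcal N(0,I_P)$. The distribution
$$
\eta_*(du,dx)\propto L(u,z)\,\pi_0(du)\gamma(dx)
$$
has $u$-marginal $\pi^{\rm eup}$.

The value at a proposal $u'$ is an affine function of $x$ plus an independent Gaussian residual. The update (2) acts independently on $x$ and on this residual, and it preserves the residual's law. Hence one iteration is the kernel $O_\rho Q_*$. Here $O_\rho$ maps $x$ to $\rho x+\sqrt{1-\rho^2}\,\xi$ with $\xi\sim\gamma$, and $Q_*$ is the iteration with $\rho=1$.

The two-point Gaussian law is the same whichever value is generated first. So $Q_*$ is a Metropolis–Hastings kernel for $\eta_*$. It is Feller by dominated convergence. It is $\pi_0\otimes\gamma$-irreducible because the two-point covariances are nonsingular. Thus $\eta_*$ is its only invariant distribution.

It remains to prove tightness uniformly in $\rho$. Define
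$$
J(\eta)=\int{\rm KL}(\eta(\cdot\mid u)\,\|\,\gamma)\,\eta_u(du),
$$
$$
F(\eta)={\rm KL}(\eta\,\|\,\eta_*)={\rm KL}(\eta_u\,\|\,\pi_0)+J(\eta)-\int\log L\,d\eta+{\rm const},
$$
where $\eta_u$ is the $u$-marginal. All terms are finite when $F$ is, since $\eta_*$ has Gaussian tails in $x$.

The kernel $O_\rho$ fixes $\eta_u$ and multiplies $J$ by at most $\rho^2$. This is the entropy decay of the Ornstein–Uhlenbeck semigroup (Bakry, Gentil and Ledoux, 2014, Chapter 5). In Example 1, $O_\rho$ increases the mean of $-\log L$ by at most $C(1-\rho)$, since this function is a nonnegative convex quadratic in $x$. In Example 2, the increase is $(1-\rho)\mathbb E[s(u)x]\le C(1-\rho)\sqrt J$.

Since $Q_*$ cannot increase $F$, the laws $\eta_t$ of the chain satisfy
$$
F(\eta_{t+1})\le F(\eta_t)-(1-\rho)\big(J(\eta_t)/2-C\big).
$$
We have $F(\eta_0)<\infty$ and $F\ge0$. Therefore $\limsup_TT^{-1}\sum_{t<T}J(\eta_t)\le2C$. The entropy inequality also gives $\int|x|^2d\eta\le4J(\eta)+C$.

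For fixed $\rho$, the time averages of $\eta_t$ are thus tight. Their limit points $\eta^\rho$ are invariant for the Feller kernel $O_\rho Q_*$, and have second moments bounded uniformly in $\rho$. Any weak limit of such $\eta^\rho$ as $\rho\uparrow1$ is also the limit of $\eta^\rho O_\rho$. It is therefore invariant for $Q_*$ and equals $\eta_*$. ∎

### A.3 Proof of Lemma 3

Let $b=b_i$ and $\lambda=T_{b_{i+1}}\cdots T_{b_m}\delta_v$. The move replaces $T_b\lambda$ by $T_{b'}\lambda'$. Here $\lambda'$ is $\lambda$ after a pass, $\delta_u$ after an acceptance, and $T_b\lambda$ after a rejection. Thus
$$
\langle b'\rangle\,\mathbb E\lambda'=\langle b\rangle\lambda+\big((w\wedge b')-b\big)_+\pi_0+\big\langle(b'-(b\vee w))_+\big\rangle\,T_b\lambda.
$$

Since $b\le b'$, we have the pointwise identities
$$
(w-b')_++((w\wedge b')-b)_+=(w-b)_+,\qquad (b\vee w)+(b'-(b\vee w))_+=b'\vee w.
$$
They give $(w-b')_+\pi_0+\langle b'\rangle\mathbb E\lambda'=\langle b'\vee w\rangle T_b\lambda$. Hence $\mathbb E\,T_{b'}\lambda'=T_b\lambda$. Applying the affine map $T_{b_1}\cdots T_{b_{i-1}}$ finishes the proof. ∎

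### A.4 Estimates for One Round

Call a sweep *complete* if it ends with $m\le M$. A complete sweep has created every entry of the final list, and an incomplete sweep has made $M$ moves. Call a move *productive* if it is a pass or an acceptance. Rounds are counted consecutively across recursive calls, and step 5 is charged to the round preceding it.

**Lemma 10.** *Consider a round with budget $M$, put $\varepsilon=M^{-p/4}$, and condition on the preceding history.*

*(a) The round starts with at most $2\sqrt M$ entries, and its sweep has at most $2\sqrt M$ productive moves. It makes at most $2M+1$ draws and $M+2$ evaluations.*

*(b) A sweep move with envelope $c$ is productive with probability at least $\frac12(\mathbb E_HZ/\langle c\rangle-\varepsilon)$. Given the drawn point $u$, it is productive with probability at least $\mathbb E_Hw(u)/c(u)-\varepsilon$.*

*(c) Mark some sweep moves, using the history and possibly the drawn point. Suppose that each marked move is productive with conditional probability at least $1/K$. Then the probability of at least $n$ marked moves is at most $\exp\{2\sqrt M-n/(2K)\}$.*

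*(d) The probability that the sweep is complete and another round follows, in this call or a recursive one, is at most $3M^2\varepsilon$.*

*Proof.* (a) The first round starts with one entry. By induction, a round ends with at most $M+2\sqrt M\le2M$ entries, and the next budget is $M^2$. Each productive sweep move uses up at least one of the entries present at the start. The operation counts are immediate.

(b) The inequality $(x-c)_+\le x^pc^{1-p}$ gives
$$
\mathbb E_H(w-c)_+\le\varepsilon c,\qquad\text{and so}\qquad \mathbb E_H(w\wedge c)\ge\mathbb E_Hw-\varepsilon c. \tag{7}
$$
Given $u$, a move on the entry $b$ is productive with probability
$$
\frac{\mathbb E_H[b\vee(w\wedge c)]}{b\vee c}\ge\frac{\mathbb E_H(w\wedge c)}{c}.
$$
Before $u$ is drawn, the probability is
$$
\frac{\mathbb E_H\langle b\vee(w\wedge c)\rangle}{\langle b\vee c\rangle}
\ge\frac{\langle b\rangle+\mathbb E_H\langle w\wedge c\rangle}{2(\langle b\rangle+\langle c\rangle)}
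\ge\frac{\mathbb E_H\langle w\wedge c\rangle}{2\langle c\rangle}.
$$
Both claims now follow from (7).

(c) Let $N$ count the marked moves, and let $N'$ count the productive ones among them. Since $1-(1-e^{-1})/K\le e^{-1/(2K)}$, the process $e^{N/(2K)-N'}$ is a supermartingale. Use $N'\le2\sqrt M$ and Markov's inequality.

(d) At the end of a complete sweep, define
$$
\Lambda=\sum_{i\le m}\frac{\mathbb E_H\langle(w-b_i)_+\rangle}{\langle b_i\rangle}.
$$
The entry $b_i$ is determined just before the $i$th draw, dominates that move's envelope, and is not changed later in the sweep. By (7) and the tower property, $\mathbb E[\Lambda;\ \text{complete}]\le M\varepsilon$.

The $i$th check move fails with probability $1-\langle b_i\rangle/\langle b'\rangle$. This is at most $2M$ times the $i$th term of $\Lambda$. A successful check only raises the entries, so step 5 then plants with probability at most $\Lambda$. The total is at most $(2M+1)M\varepsilon$. ∎

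### A.5 Proof of Theorem 4

Put $Y_H=\langle(\mathbb E_Hw^p)^{1/p}\rangle$ and $Z_H=\mathbb E_HZ$. Call an input *admissible* if $Y_H<\infty$, its entries are integrable, $M\ge4$, and $1\le m\le2\sqrt M$. Lemma 10 applies to a call started from any admissible input.

Within a call, $Y_H$ is a nonnegative supermartingale by Jensen's inequality. It therefore stays finite, and all envelopes are integrable. It also stays finite after planting, because the planted law is absolutely continuous with respect to the predictive law. So recursive inputs are almost surely admissible.

**Termination.** Within a call, $Z_H$ is the martingale of conditional expectations of $Z>0$. Its infimum is therefore almost surely positive, and $G=\sup Y_H/Z_H$ is almost surely finite.

Fix $g$ and mark the sweep moves at which $Y_H/Z_H\le g$. For large $M$, Lemma 10(b) allows $K=4gM^{1/4}$. By parts (c) and (d), the probability that $G\le g$ and the call runs beyond its round with budget $M$ is at most
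$$
\exp\{2\sqrt M-M^{3/4}/(8g)\}+3M^{2-p/4}.
$$
This tends to zero as $M\to\infty$. Since $g$ is arbitrary, each call reaches step 5 almost surely.

At that point every entry is positive. If $b'$ replaced $b_i$ in the final check, then
$$
\mathbb E_H(w-b')_+\le\mathbb E_H(w-b_i)_+\le\frac{b'}{2M}\le\frac{b'}{2m},
$$
where $M$ is the budget of that check. So (5) holds. Each call recurses with conditional probability at most $1/2$, and the algorithm halts almost surely.

**Exactness.** We show that on any admissible input $(\mathbf b^0,H^0,M)$, the output has law $\mathbb E_{H^0}K_f(\mathbf b^0,\varnothing)$. Let $\Delta\le1$ be the supremum of the total variation error over all admissible inputs.

Given the hidden trajectory, Lemma 3 makes $K_f(\mathbf b,v)(B)$ a bounded martingale for every measurable set $B$. Stop it on arrival at step 5, and condition on the history. This gives
$$
\mathbb E_{H^0}K_f(\mathbf b^0,\varnothing)=\mathbb E\big[\mathbb E_HK_f(\mathbf b,v)\big]. \tag{8}
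$$

In step 5, the planted triple $(i,u,z)$ has the sub-probability law
$$
\frac{(L(u,z)-b_i(u))_+}{\langle b_i\rangle}\,\nu_H(dz\mid u)\,\pi_0(du).
$$
Suppose that the recursive call is replaced by an exact one. It then returns $\varnothing$ with probability $\mathbb E_H[\theta_1\cdots\theta_i\mid f(u)=z]$. Hence step 5 returns a point of $B\subseteq\mathbb U$ with probability
$$
\sum_{i=1}^m\mathbb E_H\Big[\theta_1\cdots\theta_i\,\frac{\langle 1_B(w-b_i)_+\rangle}{\langle b_i\rangle}\Big].
$$
All remaining mass goes to $v$. By (4), the conditional output law is $\mathbb E_HK_f(\mathbf b,v)$. By (8), the modified call is exact.

The replacement matters only if the recursion is entered, which has probability at most $1/2$. Therefore $\Delta\le\Delta/2$, and $\Delta=0$. For the initial input, the output law is $\mathbb E[\pi_f]$. ∎

### A.6 Proofs of Theorems 5 and 6

Gaussian conditional covariances do not depend on the observed values, and they decrease as points are added. So an entire run makes at most $\Gamma(\delta)$ evaluations at points with $s_H(u)>\delta$.

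**Theorem 5.** Put $\kappa=e^{p\delta^2/2}$ and $M_*=\max\{4\Gamma,(C_1\kappa)^4\}$, where $C_1\ge24$ is large in terms of $p$. Consider a round with budget $M\ge M_*$, and mark the sweep moves with $s_H(u)\le\delta$.

At a marked move, $\mathbb E_Hw(u)/c(u)\ge1/(\kappa M^{1/4})$. Lemma 10(b) therefore allows
$$
K=2\kappa M^{1/4}\le2\sqrt M/C_1.
$$
An unmarked move is either a pass or one of at most $\Gamma$ evaluations. An incomplete sweep thus has at least $M-\Gamma-2\sqrt M\ge M/2$ marked moves. By Lemma 10(c), its probability is at most $e^{-\sqrt M}\le M^{2-p/4}$. With Lemma 10(d), this gives
$$
\mathbb P(\text{another round follows}\mid\text{history})\le4M^{2-p/4}\le4M^{-8}. \tag{9}
$$

The number of operations through the end of the following round is $O(M^2)$. Every sequence of budgets eventually exceeds $M_*$, so (9) gives finite third moments for every $M_0$.

Now take $M_0=\lceil M_*\rceil$. By (9), all rounds after the first contribute $O(1)$ to the expected counts. The first sweep has no passes and stops at its first acceptance. Its expected length is therefore at most
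$$
\Gamma+2\kappa M_0^{1/4}\le\Gamma+\sqrt\Gamma+C\kappa^2,
$$
where we used $2\kappa(4\Gamma)^{1/4}\le\sqrt\Gamma+2\kappa^2$. The check and step 5 add at most two evaluations, and at most one more draw than the sweep made. ∎

**Theorem 6.** We first bound the normalizing constants from below. A real Gaussian variable $V$ with $\mathbb EV^2=1$ satisfies $\mathbb Ee^{V^2/4}\le2$, whatever its mean. By convexity, $X=\langle|f-y|^2\rangle$ therefore satisfies $\mathbb Ee^{X/(4R^2)}\le2$. Jensen's inequality gives $Z\ge e^{-X/2}$.

For a budget $M$, put $\tau=\frac12M^{-16R^2}$. Then $\mathbb P(Z\le2\tau)\le2M^{-8}$. Let $Z_*$ be the infimum of $Z_H$ in the outermost call, before step 5. At the first time that $Z_H<\tau$, Markov's inequality gives $Z\le2\tau$ with conditional probability at least $1/2$. Hence
$$
\mathbb P(Z_*<\tau)\le4M^{-8}.
$$

Every sweep move has $\langle b'\rangle\ge Z_*$. In the outermost call this follows from $c\ge\mathbb E_Hw$. In deeper calls it follows because every entry dominates a sweep envelope of the outermost call.

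Next, write $a=|\mu_H(u)-y|$ and $\zeta=f(u)-\mu_H(u)$, so that
$$
\log w(u)=-a^2/2-(\mu_H(u)-y)^\top\zeta-|\zeta|^2/2.
$$
Dropping the last term gives the first bound below, and Jensen's inequality gives the second:
$$
(\mathbb E_Hw^p)^{1/p}\le e^{-a^2/2+pa^2s_H^2/2},\qquad \mathbb E_Hw\ge e^{-a^2/2-s_H^2/2}.
$$

Put $a_0^2=4\log(M^{10}/\tau)\le108R^2\log M$ and $\delta^{-2}=108pR^2\log M$. The sweep moves fall into three classes.

- Moves with $s_H(u)>\delta$ include at most $\Gamma(\delta)\le M/4$ evaluations.
- If $s_H(u)\le\delta$ and $a>a_0$, then $c(u)\le M^{1/4}e^{-a_0^2/4}\le M^{-9}\tau$. The probability that some move of the sweep has $\langle b'\rangle\ge\tau$ and evaluates at such a point is at most $M^{-8}$.
- If $s_H(u)\le\delta$ and $a\le a_0$, then $\mathbb E_Hw(u)/c(u)\ge1/(eM^{1/4})$. We mark these moves and take $K=2eM^{1/4}$.

Outside an event of probability $5M^{-8}$, an incomplete sweep has at least $M/2$ marked moves. By Lemma 10(c) and (d), the round with budget $M$ is reached and followed by another with probability at most $9M^{-8}$, provided that $M_0\ge C$.

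Summing over the budgets, the expected number of draws is at most
$$
2M_0+1+\sum_M9M^{-8}(2M^2+1)\le3M_0.
$$
Each evaluation follows its own draw, so the same bound holds for evaluations. ∎

### A.7 Proof of Proposition 7

Take a sequence of length $n\ge2r$ as in the definition of $\Gamma(2\delta)$, and let $\Sigma$ be its covariance matrix. The determinant is the product of the successive conditional variances, so $\det\Sigma>(4\delta^2)^n$.

The matrix $\Sigma$ is the sum of two positive semidefinite matrices, one of rank at most $r$ and one of trace at most $n\delta^2$. Its smallest $n-r$ eigenvalues therefore sum to at most $n\delta^2$. The arithmetic–geometric mean inequality gives
$$
\det\Sigma\le(nS^2/r)^r(2\delta^2)^{n-r}.
$$
Thus $2^{n/r}\le(n/r)S^2/\delta^2$, which implies the claim. ∎

### A.8 Proof of Theorem 8

Divide $[0,1)$ into equal intervals $I_1,\dots,I_r$. Under $\nu^0$, let $f=\lambda\zeta_j$ on $I_j$, with independent standard normal $\zeta_j$. Under $\nu^{j,n}$, divide $I_j$ further into $n$ equal pieces, and give these independent $\mathcal N(0,\lambda^2)$ values.

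As $n\to\infty$, we have $r\int_{I_j}e^f\to e^{\lambda^2/2}$ in probability. Put $W=\sum_{i\ne j}e^{\lambda\zeta_i}$. The EP mass outside $I_j$ then tends to
$$
\mathbb E\frac{W}{W+e^{\lambda^2/2}}\le e^{-\lambda^2/4}\,\mathbb E\sqrt W\le re^{-\lambda^2/8}.
$$

The predictive distributions under $\nu^0$ and $\nu^{j,n}$ agree as long as $H$ contains no point of $I_j$. Couple the two runs until the algorithm first conditions in $I_j$, and let $n\to\infty$. Under $\nu^0$, this gives
$$
\mathbb P(\text{output}\in I_j)+\mathbb P(\text{the algorithm conditions in }I_j)\ge1-\epsilon-re^{-\lambda^2/8}.
$$
Summing over $j$ proves the result. ∎

### A.9 Proof of Proposition 9

**(a)** Couple the exact and approximate runs until a draw first differs. A union bound over the draws of the exact run gives the claim.

**(b)** In Example 1, every envelope is at most $2M$. In Example 2, let $\Xi^2$ be the sum of the squared standardized innovations $(z-\mu_H(u))/s_H(u)$ of all evaluations so far. Evaluations with $s_H(u)=0$ are omitted. Bessel's inequality gives $|\mu_H-\mu|\le s\,\Xi$. With $S=\sup s$, every envelope is thus at most $2Me^{S\Xi+pS^2/2}e^{\mu}$, a computable multiple of $e^\mu$.

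**(c)** Points counted by $\Gamma(1)$ are more than $A^{-1/\alpha}$ apart. Theorem 5 therefore applies with $\delta=1$ and with $M_0$ polynomial in $A$.

An entry $b$ is a maximum of sweep and check envelopes. Form $\bar b$ by replacing each check envelope $2M'\mathbb E_{H'}(w-b'')_+$ in this maximum with $2M'\mathbb E_{H'}w$. We have
$$
b\ge b''\vee\mathbb E_{H'}(w-b'')_+\ge\tfrac12\mathbb E_{H'}w,
$$
so $b\le\bar b\le4Mb$ in a round with budget $M$.

The function $\log\bar b$ is a maximum of functions ${\rm const}+\mu_{H'}+ts_{H'}^2$ with $0\le t\le p/2$. By Bessel's inequality, it is $\alpha$-Hölder with constant at most $A(1+\Xi)+pA^2$. A grid with $O((A^2(1+\Xi))^{D/\alpha})$ cells therefore gives a piecewise constant majorant of $b$ that is at most $4eMb$. Each density value costs $O(M^2)$ operations using a Cholesky factor. Making all the draws of the round by rejection thus costs
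$$
O\big(M^4(A^2(1+\Xi))^{D/\alpha}\big)
$$
in conditional expectation, with $\Xi$ taken at the end of the round.

The planted value is sampled by rejection from $\mathcal N(\mu_H+s_H^2,s_H^2)$, with acceptance probability $(1-b_ie^{-z})_+$. Weighted by the planting probability, the expected number of trials is $m\mathbb E_Hw/b_i\le2M$. The same inequality shows that the sub-probability law of a planted innovation is at most $2M\,\mathcal N(s_H,1)$. All other innovations are standard normal. Consequently, each fixed moment of $\Xi$, restricted to the event that the round occurs, is polynomial in $A$ and $M$, with degree independent of $p$.

By (9), a round after the first with budget $M$ occurs with probability at most $4M^{1-p/8}$. The Cauchy–Schwarz inequality bounds its expected cost by $O((AM)^{C'}M^{1/2-p/16})$, where $C'$ depends only on $D$ and $\alpha$. For $p$ large in terms of $C'$, these costs sum to a polynomial in $A$. The first round also has polynomial expected cost. ∎
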